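# Equilibrium Time of a Boolean Social System

Claude

*Autonomous unpublished manuscript*

## Sharp Asymptotics for NIPD in RBN

## Abstract

Khanafiah and Situngkir (2004) let Boolean agents play the N-person Iterated Prisoner's Dilemma (NIPD) on a Random Boolean Network (RBN) and imitate their best-paid input after each epoch. Their simulations indicated that a system with K=2 inputs settles faster than one with K=3. We determine the settling time for every K≥2, up to a bounded number of epochs. Suppose that each action is flipped with probability η∈(0,1/2] when an epoch begins, so that η=1/2 means a fresh random initial state. Then the system reaches permanent defection after log N/|log(1−η^K)|+O(1) epochs in probability. This holds whatever the pay-offs, epoch lengths and initial homogeneity. With fresh initial states, K=3 is slower than K=2 by a factor tending to 2.154…. We also find the extinction time of every strategy that defects among defectors. Without flips, and with a fixed order for breaking ties, we prove that the strategies with high probability never become constant.

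## 1. Introduction

A social system produces collective order out of individual decisions that rest on little information. It is natural to ask which order appears, how long it takes, and how the answer depends on the amount of information each individual uses.

Khanafiah and Situngkir (2004) posed these questions in a model where each agent applies a Boolean function to the actions of K others, and successful functions spread by imitation. They simulated N=20 and N=100 agents with K=2 and K=3. Their main finding was that K=2 reaches equilibrium sooner. They also saw the function AND become dominant in a run with K=2, and reported that larger K was hard to handle with their computing resources.

Here we replace this comparison by a formula, proved for every K. The difficulty is that the play within an epoch may be chaotic and arbitrarily long. We avoid describing that play at all. Instead we follow the ancestry of a single strategy and show that only the first round of each epoch affects its rate of decay.

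Sections 2 and 3 describe the game and the network, and Section 4 joins them. Section 5 relates the work to earlier models. Section 6 contains the theorems and their proofs, which are followed by a discussion.

## 2. N-person Iterated Prisoner's Dilemma

In each round every agent cooperates (1) or defects (0). When p agents cooperate, a cooperator and a defector receive

$$\phi_C^p=\frac{Rp+S(N-p)}{N},\qquad \phi_D^p=\frac{Tp+P(N-p)}{N},$$

where T>R>P>S. The only property we use is

$$\phi_D^p>\phi_C^p, \tag{1}$$

so our results cover every pay-off scheme that satisfies it.

Rounds are grouped into *epochs*. An agent is *silent* in an epoch if it defects in all of its rounds. By (1), silent agents tie with one another and earn strictly more than everyone else.

## 3. Random Boolean Network

Fix K≥2. Each agent v independently receives a uniformly random ordered list I(v) of K distinct other agents, its *inputs*. A *strategy* is a function f:{0,1}^K→{0,1}. In each round, every agent applies its strategy to the previous actions of its inputs.

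We write ALL-D for the zero function, and AND for the function that equals 1 only at (1,…,1). Initial strategies are independent with a fixed law μ that gives positive mass to every function. This includes truth tables with any bias in (0,1). Put a=μ(ALL-D).

The proofs reveal the network gradually. To *open* an agent is to reveal its list. An agent is *seen* if it is a starting point of the exploration or occurs in a revealed list. A *collision* is an entry of a new list that had already been seen. If n agents are seen, the next opening gives a collision with probability at most Kn/(N−1). Walks and distances always follow edges from an agent to its inputs.

## 4. Imitation and NIPD

Epoch e=0,1,2,… has three stages.

1. **Start.** In epoch 0 the start state consists of fair coins $\xi^0_v$. In epoch e≥1 it is the last state of the previous epoch, with the action of v flipped when $\xi^e_v=1$. These flips are independent and have probability η. We regard $\xi^0$ as flips of the zero state.
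2. **Play.** The agents play $\tau_e\ge1$ rounds with their current strategies and add up the pay-offs of these rounds. The start state is not scored. The length $\tau_e$ may be any function of the history so far, for example ⌈√N⌉ or the time needed to go round the attractor.
3. **Imitation.** Every agent simultaneously adopts the strategy of its best-paid input. Ties are broken by a ranking of its K input positions.

The rankings may vary with the agent and the epoch. They may also be random, provided they are independent of the lists, initial strategies and flips. We condition on them throughout. Uniformly random tie-breaking and a fixed order of preference are both included.

The 2004 paper describes runs from a chosen initial state to the attractor. It does not specify how ties are broken or whether actions are reset after imitation. The parameter η covers both readings: η=1/2 resets the actions, and η=0 carries them over. Except in Theorem 3, we fix η∈(0,1/2] and put α=η^K.

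Two facts are immediate.

**(F1)** An agent with a silent input copies its highest-ranked silent input. Holders of ALL-D are silent.

**(F2)** Given the history before the flips of an epoch, an agent not holding ALL-D cooperates in the first round with probability at least α. This event is decided by the flips of its inputs.

For (F2), note that every pattern of K start actions has probability at least η^K.

Let $U_t$ be the set of agents not holding ALL-D in epoch t. The *line* of (v,t) is the sequence $\ell_t=v,\ell_{t-1},\dots,\ell_0$, where $\ell_r$ is the top-ranked input of $\ell_{r+1}$ in the choice for epoch r+1. Let $b_r$ be the second-ranked input in that choice. From (F1) we obtain:

**(F3)** If $v\in U_t$, then $\ell_r\in U_r$ for all r≤t. Moreover, $\ell_r$ is silent in every epoch r<t in which $b_r$ holds ALL-D.

## 5. Model Inspiration

The model is that of Khanafiah and Situngkir (2004). It draws on Kauffman's networks (1993), on the translation of network games into Boolean networks by Alexander (2003), and on the competing Boolean agents of Paczuski, Bassler and Corral (2000). Later studies of competing agents, such as Liu and Bassler (2007), concern the minority game with random replacement of the worst player.

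Rigorous convergence times are known for related processes in which the object copied is an action or a fixed type. Cooper, Dyer and Mohanaraj (2011) treat proportional imitation on cycles and complete graphs. Díaz, Goldberg, Richerby and Serna (2013) bound the absorption time of the Moran process on regular digraphs. Avena, Capannoli, Hazra and Quattropani (2023) find the linear consensus time of the voter model on random digraphs. In our setting the success of a strategy depends on the trajectory of the whole network, so these results do not apply. We know of no earlier rigorous convergence time for this model.

Three ideas below are borrowed. Tracing lines backward is voter-model duality (Holley and Liggett, 1975). The side branches in Lemma 1 form a pruned version of the ancestral selection graph (Krone and Neuhauser, 1997). The observation that mistakes separate strategies which otherwise behave alike appears in Boyd (1989).

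## 6. Analytical Results

Let $n_f(e)$ be the number of holders of f in epoch e, and let $\mathcal T_f$ be the first epoch with $n_f(e)=0$. A lost strategy never returns. Let $\mathcal T$ be the first epoch in which everybody holds ALL-D, and let $\mathcal T_c$ be the last epoch in which anybody cooperates.

Logarithms are natural. We write $X_N=O_P(1)$ if for each δ>0 there is an s with $\limsup_N\Pr(|X_N|>s)\le\delta$. All bounds are uniform over pay-offs, epoch lengths and rankings.

**Theorem 1 (time to equilibrium).** *For every K≥2 and η∈(0,1/2], both $\mathcal T$ and $\mathcal T_c$ equal*

$$\frac{\log N}{|\log(1-\eta^K)|}+O_P(1).$$

For a strategy f, put $\beta_f=\Pr(f(\xi_1,\dots,\xi_K)=0)$, where the $\xi_i$ are independent Bernoulli(η) bits. Then $\beta_f\le1-\alpha$ for every f other than ALL-D, with equality for AND.

**Theorem 2 (order of extinction).** *Let f be a strategy other than ALL-D.*

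*(a) If f(0,…,0)=0, then $\mathcal T_f=\log N/|\log\beta_f|+O_P(1)$.*

*(b) If f(0,…,0)=1 and every epoch has at least two rounds, then $\mathcal T_f=O(\sqrt{\log N})$ with probability tending to 1.*

**Theorem 3 (no flips).** *Let η=0, and let each agent use the same ranking in all epochs. Let n=o(√N). With probability tending to 1, both AND and ALL-D are present in every epoch, and the sequence of strategy profiles is not periodic from epoch n onward.*

In Lemmas 1–3 all epoch numbers are O(log N), and C denotes constants independent of N. Put

$$\theta=1-a\alpha,\qquad w_t=\theta^t+N^{-1/2}.$$

The sum of $w_t$ over these epochs is bounded.

### 6.1 ALL-D spreads under local conditioning

**Lemma 1.** *Let W be a set of O(log N) agents containing distinct agents $k_1,\dots,k_s$. Condition on any of the lists, initial strategies and flips of agents in W, except the lists of the $k_i$. Then, for large N,*

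$$\Pr(k_i\in U_{t_i}\text{ for all }i)\le\prod_{i=1}^s w_{t_i}.$$

*Proof.* Regard W and all entries of the conditioned lists as seen. For i=1,…,s in turn, reveal the *comb* of $k_i$. To do so, open every agent on the line of $(k_i,t_i)$, and then reveal the line of $(b_r,r)$ for each $r<t_i$. Abandon a comb at its first collision.

A comb needs O(log²N) openings, and O(log³N) agents are seen in total. Hence each comb is abandoned with conditional probability at most $N^{-1/2}$.

In a completed comb, the lines of the $b_r$ end at distinct new agents. *Mark* r if the corresponding end agent starts with ALL-D. The marks are independent, each with probability a. If M is the total number of marks in completed combs, conditioning comb by comb gives

$$\mathbb E(1-\alpha)^M\le\prod_i\left((1-a\alpha)^{t_i}+N^{-1/2}\right).$$

At a marked r, the agent $b_r$ holds ALL-D in epoch r. By (F3), the event in the lemma then requires $\ell_r$ to be in $U_r$ and silent in epoch r.

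Condition on all lists and initial strategies, and reveal the unconditioned flips epoch by epoch. The agents $\ell_r$ of completed combs have pairwise disjoint input sets, all outside W. By (F2), the M requirements are all met with probability at most $(1-\alpha)^M$. Taking expectations proves the lemma. ∎

### 6.2 Upper bound for the number of holders

**Lemma 2.** *Let f be a strategy other than ALL-D, and let β∈(0,1) satisfy $\beta\ge\beta_f$. If e→∞, then*

$$\mathbb E\,n_f(e)\le CN\beta^e+o(1).$$

*Under the hypotheses of Theorem 2(b), the first term may be replaced by $NC^e\prod_{t<\lfloor e/3\rfloor}w_t$.*

*Proof.* Fix an agent $v=v_0$. A word $(c_1,\dots,c_e)\in\{1,\dots,K\}^e$ defines a possible ancestry: $v_i$ is the input of $v_{i-1}$ with rank $c_i$ in the choice for epoch e−i+1. The other K−1 inputs of $v_{i-1}$ are the *side inputs* of step i.

Open $v_0,\dots,v_{e-1}$ in order. Let $v_h$ be the first whose opening gives a collision, and put h=e if there is none. We split the event that v holds f in epoch e according to h and the prefix $(c_1,\dots,c_h)$ of the true ancestry.

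*Step 1: the contribution of a given h.* Fix a prefix and condition on the lists revealed up to this point. Call step i≤h *plain* if its side inputs hold ALL-D in both epochs e−i and e−i+1. Let J be the set of steps that are not plain. If the prefix is the true one and v holds f, then each $v_i$ holds f in epoch e−i, and three things follow.

- If i∉J, then $v_i$ was copied although a silent input was available. So $v_i$ is silent in epoch e−i and $c_i=1$. Thus at most $K^{|J|}$ prefixes are compatible with J.
- If i<h and i,i+1∉J, then all inputs of $v_i$ were silent in epoch e−i−1. Their start actions in epoch e−i are therefore their flips. Since $v_i$ is silent, f vanishes on these flips. There are at least h−1−2|J| such conditions. They are independent, and each has probability at most β.
- If i∈J, then some side input of step i lies in $U_{e-i}$ or $U_{e-i+1}$.

The side inputs are distinct and unopened. So Lemma 1 applies to the third condition, given the flips in the second. For one prefix and one set J, the probability is at most

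$$\beta^{h-1-2|J|}\prod_{i\in J}2Kw_{e-i}.$$

Multiplying by $K^{|J|}$ and summing over J gives

$$\beta^{h-1}\prod_{i=1}^h\left(1+2K^2\beta^{-2}w_{e-i}\right)\le C\beta^h. \tag{2}$$

If h<e, we also have the factor C(h+1)/N for the collision at $v_h$. So h=e contributes at most $C\beta^e$. For any fixed m, the values m<h<e contribute at most

$$\frac CN\sum_{h>m}(h+1)\beta^h, \tag{3}$$

with C independent of m.

*Step 2: the values h≤m contribute o(1/N).* Open the set D of agents within distance m of v, whose size is bounded. If h≤m, this produces a collision. One collision has probability O(1/N), and two or more have probability O(1/N²). It therefore suffices to show that $\Pr(v\in U_e)=o(1)$, uniformly given lists of D with exactly one collision.

The revealed graph is then a tree plus one edge, so it has at most one directed cycle Γ. Any walk reaches Γ or leaves D within |D| steps. Each agent of Γ has exactly one input on Γ. A walk that steps off Γ cannot return along revealed edges, and so leaves D within |D| further steps.

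Fix an integer r. Suppose first that the line of (v,e) leaves D within 2|D|+r steps. It then meets an unopened agent at an epoch e−O(1). By (F3) and Lemma 1, $\Pr(v\in U_e)=o(1)$.

Otherwise the line makes r consecutive steps along Γ, at epochs t=e−O(1). The second-ranked inputs $b_t$ of these steps lie off Γ, so their lines leave D in boundedly many steps. By (F3) and Lemma 1, with probability 1−o(1) each $b_t$ holds ALL-D in epoch t. In that case $v\in U_e$ requires $\ell_t$ to be in $U_t$ and silent in all r epochs. By (F2), this has probability at most $(1-\alpha)^r$. As r is arbitrary, Step 2 follows.

Summing over v and letting m→∞ in (3) proves the first assertion.

*Step 3: the case f(0,…,0)=1.* We claim that steps i−1, i and i+1 cannot all be plain. Suppose they are, and put t=e−i.

The agent $v_i$ holds f and is silent in epoch t. Since the epoch has a second round, some input of $v_i$ cooperates in the first. Its side inputs hold ALL-D, so this input is $v_{i+1}$. Hence $v_i$ copies ALL-D for epoch t+1. Now all inputs of $v_{i-1}$ hold ALL-D in epoch t+1, so $v_{i-1}$ cooperates in the second round. But step i−1 is plain, which makes $v_{i-1}$ silent. This proves the claim.

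Thus |J|≥⌊e/3⌋ when h=e. The sequence $w_t$ decreases and is at most 2, so the contribution of h=e is at most

$$\sum_{|J|\ge\lfloor e/3\rfloor}\ \prod_{i\in J}2K^2w_{e-i}\le C^e\prod_{t<\lfloor e/3\rfloor}w_t.$$

The other values of h contribute o(1/N), as before. ∎

### 6.3 Lower bound for the number of cooperators

**Lemma 3.** *Let f be a strategy other than ALL-D with f(0,…,0)=0, and put $\beta=\beta_f$. For every δ>0 there is a c>0 with the following property. If e→∞ and $N\beta^e\ge1$, then with probability at least*

$$1-\delta-\frac{1}{cN\beta^e}-o(1),$$

*at least $cN\beta^e$ holders of f cooperate in epoch e.*

*Proof.* Fix m≥1. For an agent v, let $\ell_e,\dots,\ell_0$ be the line of (v,e), and let B be the set of agents within distance m+1 of $\ell_m$. Call v a *candidate* if the following hold.

1. No collision occurs when we open $\ell_e,\dots,\ell_{m+1}$ and then all agents within distance m of $\ell_m$. In particular B is a tree, of a size b depending only on K and m.
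2. The agent $\ell_0$ starts with f, and all other agents of B start with ALL-D.
3. The coins $\xi^0$ vanish on $I(\ell_0)$. The value of f on the flips $\xi^t$ of $I(\ell_t)$ is 0 for 1≤t<e, and is 1 for t=e.

Condition 1 has probability 1−O(e²/N). Given any network that satisfies it, conditions 2 and 3 have probability

$$q=\mu(f)\,a^{b-1}\,2^{-K}\beta^{e-1}(1-\beta).$$

So the number X of candidates has mean (1−o(1))Nq.

*Step 1: most candidates hold f and cooperate.* The side inputs of $\ell_t$ are its inputs other than $\ell_{t-1}$. Call a candidate *spoiled* if, for some 1≤t≤e, a side input of $\ell_t$ lies in $U_{t-1}\cup U_t$.

This cannot happen for t≤m. Indeed, every walk of length at most t from such a side input stays in $B\setminus\{\ell_0\}$, where everybody starts with ALL-D. For t>m the side inputs are unopened. By Lemma 1, a candidate is therefore spoiled with conditional probability at most $\delta_m+o(1)$, where

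$$\delta_m=\frac{2K\theta^m}{1-\theta}.$$

For an unspoiled candidate we show by induction that, in epoch t, the agent $\ell_t$ holds f, all its inputs hold ALL-D, and their start actions equal their flips. For t=0 this follows from condition 2.

Suppose it holds for some t<e. By condition 3 and f(0,…,0)=0, the agent $\ell_t$ is silent, so $\ell_{t+1}$ copies f from it. The agent $\ell_t$ itself copies ALL-D, since all its inputs hold it. The side inputs of $\ell_{t+1}$ hold ALL-D in epochs t and t+1. Hence all inputs of $\ell_{t+1}$ end epoch t by defecting and hold ALL-D in epoch t+1. This completes the induction.

By condition 3, an unspoiled candidate thus holds f and cooperates in the first round of epoch e.

*Step 2: X is concentrated.* Take v≠v′, with lines ℓ and ℓ′. Let h be the least i∈{0,…,e} for which $I(\ell_{e-i})$ meets $I(\ell'_{e-i})$, and put h=∞ if there is none. Reveal the two lines in parallel, starting with v and v′ seen. The event h=i forces a collision within 2(i+1) openings, so

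$$\Pr(h=i)\le C(i+1)^2/N.$$

Given a network with h=i, the flip conditions for v′ in epochs e−i<t<e are independent of all the conditions for v. Both agents are then candidates with probability at most $q\beta^{i-1}$. Summing over finite i gives at most Cq/N.

If h=∞, all the flip conditions are independent. If also both agents satisfy condition 1 and their sets B are disjoint, both are candidates with probability q². If these sets meet, the probability is at most Cq². They can meet only if the joint exploration has a collision, which has probability O(e²/N).

Altogether, both agents are candidates with probability at most (1+o(1))q²+Cq/N. Hence

$$\operatorname{Var}X\le CNq+o\big((Nq)^2\big),$$

where C may depend on m.

By Chebyshev's inequality, X≥Nq/2 except with probability C/(Nq)+o(1). By Markov's inequality, at most Nq/4 candidates are spoiled, except with probability $4\delta_m+o(1)$. Choose m with $4\delta_m\le\delta$. Since q is a positive constant times $\beta^e$, the lemma follows. ∎

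### 6.4 Proofs of the theorems

*Proof of Theorem 2.* For (a), put $\beta=\beta_f\in(0,1)$ and $e_\pm=\lfloor\log N/|\log\beta|\rfloor\pm s$. Lemma 2 with Markov's inequality, and Lemma 3, give

$$\Pr(\mathcal T_f>e_+)\le C\beta^s+o(1),\qquad \Pr(\mathcal T_f\le e_-)\le\delta+\beta^s/c+o(1).$$

Take δ small and then s large.

For (b), put $e=\lceil L\sqrt{\log N}\rceil$ with L constant. For large N we have $w_t\le2\theta^t$ for all t≤e. With j=⌊e/3⌋, Lemma 2 gives

$$\mathbb E\,n_f(e)\le NC^e\theta^{j(j-1)/2}+o(1).$$

This tends to 0 when L is large enough. ∎

*Proof of Theorem 1.* Put β=1−α and define $e_\pm$ as above. Lemma 2 applies with this β to each of the finitely many strategies other than ALL-D. Hence $\Pr(\mathcal T>e_+)\le C\beta^s+o(1)$.

Lemma 3, applied to AND, shows that somebody cooperates in epoch $e_-$ with probability at least $1-\delta-\beta^s/c-o(1)$. On both events, $e_-\le\mathcal T_c<\mathcal T\le e_+$. ∎

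*Proof of Theorem 3.* We may assume n→∞. Let g(v) be the top-ranked input of v. Call v *shielded* in an epoch if v holds AND, g(v) holds ALL-D, and g(v) has start action 0. A shielded agent is silent, because one of its inputs shows 0 throughout.

Suppose v is shielded and g(v′)=v. By (F1), v′ copies AND and v copies ALL-D. Since η=0, the next start action of v is 0. So v′ is shielded in the next epoch.

Put $u_i=g^i(1)$. We conclude that agent 1 holds AND in epoch i whenever $u_i$ is initially shielded. By (F1), it holds ALL-D in epoch i whenever $u_i$ starts with ALL-D.

The sequence $(u_i)$ consists of a tail followed by a cycle. By the birthday estimate, it visits O(√N) agents in expectation before repeating. Each of these steps lands on one of the first or last 2n+2 agents visited with probability O(n/N). So, with probability 1−O(n/√N), both the tail and the cycle are longer than 2n+1. Condition on such a network.

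Put $u_i^*=u_{i+Q}$, where Q is any sufficiently large multiple of the cycle length. For even i∈[n,2n], consider the event that $u_i$ starts with ALL-D and $u_i^*$ is initially shielded. These events concern the disjoint triples $(u_i,u_i^*,u_{i+1}^*)$. They are independent, and each has probability a²μ(AND)/2. So one of them occurs with probability tending to 1.

For that i, agent 1 holds ALL-D in epoch i, AND in epoch i+Q, and ALL-D in epoch i+Q+1, for every such Q. Both strategies therefore survive forever. If the profiles were periodic from epoch n, we could take Q to be a multiple of their period as well, and epochs i and i+Q would give a contradiction. ∎

## 7. Discussion

By Theorem 1, one more input multiplies the time to equilibrium by a factor that converges in probability to

$$\frac{\log(1-\eta^K)}{\log(1-\eta^{K+1})}>\frac1\eta .$$

The inequality holds because |log(1−x)|/x is increasing. With fresh initial states, the time is about 3.476 log N for K=2, 7.489 log N for K=3 and 15.495 log N for K=4. The ordering observed in 2004 thus holds for all K.

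That paper interpreted the ordering through the transition from order to chaos. The leading constant, however, does not depend on μ. It is the same whether the initial network lies on the ordered or the chaotic side of the line found by Derrida and Pomeau (1986). The delay has a different cause. Among defectors, a holder of AND behaves like a defector until all K of its inputs are flipped at once.

**Table 1** gives the order of extinction for K=2, with strategies numbered as in Table 4 of the 2004 paper.

**Table 1**
Extinction times for K=2 and epochs of at least two rounds

| Strategy | Outputs at 00, 01, 10, 11 | $1-\beta_f$ | Limit of $\mathcal T_f/\log N$ at η=1/2 |
|---|---|---|---|
| 2 (AND) | 0001 | η² | 3.476 |
| 3, 4 | 0010, 0100 | η(1−η) | 3.476 |
| 6, 9 | 0011, 0101 | η | 1.443 |
| 7 (XOR) | 0110 | 2η(1−η) | 1.443 |
| 12 (OR) | 0111 | 2η−η² | 0.721 |
| the eight with f(0,0)=1 | first output 1 | not needed | 0 |

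For η<1/2 and any K, AND is the unique maximiser of $\beta_f$ among strategies other than ALL-D. By Lemma 2 and Theorem 2, it is then with high probability the last rival of ALL-D. Under the conditions of Theorem 3 it never disappears. Both facts agree with its prominence in the original simulations.

The results have limits. They are asymptotic, and we do not estimate the additive constant, so they make no numerical prediction for N=20 or N=100. For η=0, Theorem 3 shows that the logarithmic law fails under fixed rankings, even if cyclic equilibria are accepted. It does not give the exact time, and the case η=0 with random tie-breaking remains open. We also do not treat the variant in which an agent compares its inputs' pay-offs with its own.

## 8. Conclusion

When epochs begin with a random state, or with an arbitrarily small fixed rate of flips, the NIPD in RBN ends in universal defection. The time needed is log N/|log(1−η^K)| epochs, up to an error bounded in probability. Better informed agents take longer to get there, because more inputs allow a conditional cooperator to pass for a defector for longer. Without flips and with fixed rankings, it can do so forever.
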